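\documentclass[11pt, reqno, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{E}_{v}}
\newcommand{\av}[2]{\langle {#1}\rangle_{#2}}

\begin{document}

\title[Almost centered maximal functions]{A short proof of the lower bound for almost centered maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_{\lambda}$ be the maximal function operator over the shifts and dilates of a centrally symmetric convex body in $\R^{n}$, where the point may be off center by a fraction $\lambda\in(0,1]$ of the radius. Ivanisvili, Jaye and Nazarov proved that $\|M_{\lambda}f\|_{p}\geq A\|f\|_{p}$ for $1<p<\infty$, with $A=A(n,p,\lambda)>1$. We give a direct proof with an explicit constant, in which a change of variables and a telescoping sum replace the Besicovitch covering lemma and the compactness argument. The method also shows that $A-1$ can be taken of order $\lambda^{2}$, which is optimal in general, and that for the uncentered operator $A$ can be taken independent of the dimension.
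\end{abstract}

\maketitle

\section{Maximal function operators and statements of the results}

\subsection{The lower bound for convex bodies}
Let $K=-K$ be a compact convex subset of $\R^{n}$ with nonempty interior, and let $\|\cdot\|$ be the norm whose closed unit ball is $K$. We write $\av{f}{S}=\frac{1}{|S|}\int_{S}f$ and $a_{+}=\max\{a,0\}$. For $\lambda\in[0,1]$ and a locally integrable $f\geq0$, put
\begin{align*}
M_{\lambda}f(x)=\sup\bigl\{\av{f}{y+sK}\,:\; s>0,\ \|x-y\|\leq\lambda s\bigr\}.
\end{align*}
This operator is centered when $\lambda=0$, uncentered when $\lambda=1$, and {\em almost centered} in between. Our aim is a simple proof of the following theorem, which is \cite[Theorem~1]{IJN} with an explicit constant.

\begin{theorem}\label{main}
Let $n\geq1$, $p\in(1,\infty)$ and $\lambda\in(0,1]$. For every $K$ and every nonnegative $f\in L^{p}(\R^{n})$,
\begin{align}\label{lower}
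\|M_{\lambda}f\|_{p}^{p}\geq\left(1+\frac{1}{3p}\Bigl(\frac{\lambda}{25}\Bigr)^{n(p-1)}\right)\|f\|_{p}^{p}.
\end{align}
\end{theorem}

The problem is due to Lerner \cite{L1}, who settled the case $n=\lambda=1$. The restriction $\lambda>0$ is needed: for Euclidean balls $M_{0}$ has nonzero fixed points in $L^{p}$ when $n\geq3$ and $p>\frac{n}{n-2}$, see \cite{Ko}.

For $\lambda=1$, Ivanisvili, Jaye and Nazarov deduce the theorem quickly from the Besicovitch covering lemma; see \cite{PD,L2} for later developments of that argument. For $\lambda<1$ they split the covering into two families according to a dichotomy. They prove the dichotomy by contradiction, using Stein's $L\log L$ inequality, the Dunford--Pettis theorem, and an analysis of the fixed points of $M_{\lambda}$ by mollification. Lower bounds for $M_{0}$ in dimensions one and two were found later in \cite{IZ,PL,Z}. To reach all $p$, those arguments combine the sunrise lemma or the Besicovitch lemma with iteration of the operator and its boundedness on $L^{p}$.

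None of these tools appears below. We use only the theorems of Fubini and Lebesgue and the calculus of Lipschitz functions, and we treat all $\lambda\in(0,1]$ at once. The idea is to average $f$, on the set $E=\{M_{\lambda}f>t\}$, at a scale proportional to the distance to the complement of $E$. The averaged function is bounded by a multiple of $t$, and yet its $L^{1}(E)$ distance from $M_{\lambda}f$ is at most three times that of $f$. Integration in $t$ finishes the proof.

The ingredients have precedents. The choice of scale is the one in the Whitney form of the Calder\'on--Zygmund decomposition \cite[Chapter~I]{S2}. The substitution (\ref{cov}) is standard for mollifiers of variable radius, see \cite[Section~3.2]{R} and \cite[Lemma~3.2]{CMWW}. The telescoping and the absorption in Lemma~\ref{key} are modeled on the usual proofs of the Poincar\'e and Caccioppoli inequalities. Integration against $t^{p-2}$ is used as in \cite{L1,IJN}.

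Section~\ref{acen} contains the entire proof of Theorem~\ref{main}.

\subsection{The size of the constant}
The gain obtained in \cite{IJN} is not quantified in $\lambda$ and decays exponentially in $n$, and its true dependence on the dimension is left open there. In Section~\ref{const}, which is not needed for Theorem~\ref{main}, we draw two further conclusions from our method.

\begin{theorem}\label{second}
Under the assumptions of Theorem~\ref{main},
\begin{align}
\|M_{\lambda}f\|_{p}^{p}&\geq\left(1+\frac{\lambda^{2}}{225\,p\,3^{n(p-1)}}\right)\|f\|_{p}^{p},\label{quad}\\
\|M_{1}f\|_{p}^{p}&\geq\left(1+\frac{1}{9p(p-1)}\right)\|f\|_{p}^{p}.\label{free}
\end{align}
\end{theorem}

The power $\lambda^{2}$ cannot be improved in general (Remark~1). By (\ref{free}), the gain for the uncentered operator does not decay with the dimension. We do not know whether the same holds for a fixed $\lambda<1$.

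\section{Almost centered maximal function operator and the distance function}\label{acen}

Fix a nonnegative Borel function $f\in L^{p}$ and write $F=M_{\lambda}f$. We may assume that $F\in L^{p}$, since otherwise there is nothing to prove. By the Lebesgue differentiation theorem, $F\geq f$ almost everywhere. Also, $F$ is the supremum of the continuous functions $x\mapsto\av{f}{x+h+sK}$ with $\|h\|\leq\lambda s$. Thus for each $t>0$ the set $E=\{F>t\}$ is open and has finite measure, and $F$ is integrable on it. Put
\begin{align*}
N=\lceil 2/\lambda\rceil\leq 3/\lambda,\qquad d(x)=\min_{y\notin E}\|x-y\|,\qquad r(x)=\frac{d(x)}{8N},
\end{align*}
and
\begin{align*}
D(x)=F(x)-\av{f}{x+r(x)K}\geq0,\qquad x\in E.
\end{align*}

\begin{lemma}\label{key}
We have $\int_{E}D\leq3\int_{E}(F-f)$.
\end{lemma}

We first deduce Theorem~\ref{main}. Given $x\in E$, let $y$ be a nearest point outside $E$. Then $x+r(x)K\subset y+(8N+1)r(x)K$, and the average of $f$ over the larger set is at most $F(y)\leq t$. Hence
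\begin{align}\label{small}
\av{f}{x+r(x)K}\leq Ct,\qquad\text{where}\quad C=(8N+1)^{n}\leq(25/\lambda)^{n}.
\end{align}
So $(F-Ct)_{+}$ is at most $D$ on $E$, and it vanishes off $E$. By the lemma,
\begin{align}\label{level}
\int_{\R^{n}}(F-Ct)_{+}\leq3\int_{\{F>t\}}(F-f).
\end{align}
Multiply by $(p-1)t^{p-2}$ and integrate over $t>0$ to get
\begin{align*}
\frac{\|F\|_{p}^{p}}{p\,C^{p-1}}\leq3\int_{\R^{n}}F^{p-1}(F-f)\leq3\bigl(\|F\|_{p}^{p}-\|f\|_{p}^{p}\bigr).
\end{align*}
Since $\|F\|_{p}\geq\|f\|_{p}$, this gives (\ref{lower}).

\begin{proof}[Proof of Lemma~\ref{key}]
Set $I=\int_{E}D$ and $G=\int_{E}(F-f)$. Both are finite, being at most $\int_{E}F$.

\smallskip
{\em Step 1: a change of variables.} The function $d$ is $1$-Lipschitz for the norm $\|\cdot\|$, so at almost every point it is differentiable and $|\nabla d\cdot w|\leq\|w\|$ for all $w$. If $\|w\|<1$ and $\varphi\geq0$ is a Borel function, then
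\begin{align}\label{cov}
\int_{E}\varphi\bigl(x+d(x)w\bigr)\bigl(1+\nabla d(x)\cdot w\bigr)\,dx=\int_{E}\varphi.
\end{align}
Indeed, on a line $\{z+sw: s\in\R\}$ the map $x\mapsto x+d(x)w$ acts as $s\mapsto s+d(z+sw)$, which is an increasing bi-Lipschitz bijection. It fixes the points outside $E$, so it maps the part of the line lying in $E$ onto itself. Now substitute in one variable and use Fubini's theorem.

\smallskip
{\em Step 2: a telescoping sum.} For $x\in E$ and $v\in K$ put
\begin{align*}
u(x,v)=F(x)-f\bigl(x+r(x)v\bigr),\qquad x_{k}=x+\frac{k}{N}\,r(x)v,\quad 0\leq k\leq N.
\end{align*}
Each $x_{k}$ has the form $x+d(x)w$ with $w=kv/(8N^{2})$ and $\|w\|\leq\frac12$. Therefore $r(x_{k})\geq\frac12r(x)$, and (\ref{cov}) gives $\int_{E}\varphi(x_{k})\,dx\leq2\int_{E}\varphi$. Since $\|x_{k+1}-x_{k}\|\leq r(x)/N\leq\lambda r(x_{k})$, the definition of $M_{\lambda}$ yields
\begin{align*}
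F(x_{k+1})\geq\av{f}{x_{k}+r(x_{k})K}=F(x_{k})-D(x_{k}),\qquad 0\leq k<N.
\end{align*}
Summing over $k$, we find that for each $v$ and almost every $x\in E$,
\begin{align*}
u(x,v)\leq(F-f)(x_{N})+\sum_{k=0}^{N-1}D(x_{k}).
\end{align*}
The right hand side is nonnegative, so it also bounds $u(x,v)_{+}$. Integrating in $x$, we obtain
\begin{align}\label{chain}
\int_{E}u(x,v)_{+}\,dx\leq2G+2NI\qquad\text{for all } v\in K.
\end{align}

\smallskip
{\em Step 3: absorption.} Let $\Av$ denote the average over $v\in K$. The symmetry of $K$ and formula (\ref{cov}) with $w=v/(8N)$ give, respectively,
\begin{align*}
\int_{E}F&=\int_{E}\Av\bigl[F(x)(1+\nabla r\cdot v)\bigr]\,dx,\\
\int_{E}f&=\int_{E}\Av\bigl[f(x+r(x)v)(1+\nabla r\cdot v)\bigr]\,dx.
\end{align*}
We subtract these identities. Since $\Av u=D\geq0$, we have $\Av|u|\leq2\,\Av u_{+}$. Together with $|\nabla r\cdot v|\leq\frac{1}{8N}$ and (\ref{chain}), this gives
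\begin{align*}
G=I+\int_{E}\Av\bigl[u\,\nabla r\cdot v\bigr]\,dx\geq I-\frac{1}{4N}\int_{E}\Av u_{+}\,dx\geq\frac{I}{2}-\frac{G}{2N}.
\end{align*}
Hence $I\leq3G$. This proves the lemma, and with it Theorem~\ref{main}.
\end{proof}

\section{Sharper constants}\label{const}
Here we prove Theorem~\ref{second}, keeping the notation of Section~\ref{acen}.

\subsection{The proof of (\ref{quad})}
Continue the sequence $x_{k}$ of Step~2 up to $k=4N^{2}$, where it reaches $x+\frac12d(x)v$. We still have $\|w\|\leq\frac12$, so the argument of that step and Lemma~\ref{key} show that
\begin{align*}
\int_{E}\Bigl(F(x)-f\bigl(x+\tfrac12d(x)v\bigr)\Bigr)_{+}dx\leq2G+8N^{2}I\leq25N^{2}G\leq\frac{225}{\lambda^{2}}\,G.
\end{align*}
As in (\ref{small}), the inclusion $x+\frac12d(x)K\subset y+\frac32d(x)K$ gives
\begin{align}\label{half}
\av{f}{x+\frac12d(x)K}\leq3^{n}t,\qquad x\in E.
\end{align}
Averaging over $v\in K$ and using Jensen's inequality, we obtain (\ref{level}) with $C$ replaced by $3^{n}$ and the factor $3$ replaced by $225/\lambda^{2}$. The same integration in $t$ proves (\ref{quad}). \qed

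\subsection{The proof of (\ref{free})}
Let $\lambda=1$. For $x\in E$ the body $x+d(x)K$ contains a point outside $E$, so the average of $f$ over it is at most $t$. (Pan \cite{P} used this observation to study the fixed points of uncentered maximal operators.) Equivalently,
\begin{align*}
\Av\bigl(f(x+d(x)v)-t\bigr)_{+}\leq\Av\bigl(t-f(x+d(x)v)\bigr)_{+}.
\end{align*}
The Jacobian $J=1+\nabla d(x)\cdot v$ is at most $2$, and $f\leq t$ almost everywhere off $E$. So (\ref{cov}), applied with $w=v$ in the interior of $K$, yields
\begin{align}\label{swap}
\int_{\R^{n}}(f-t)_{+}\leq2\int_{E}\Av\bigl(t-f(x+d(x)v)\bigr)_{+}\,dx.
\end{align}

Let $\delta\in(0,1)$. We claim that for almost every $x$, the proportion of $v\in K$ with $J<\delta$ is at most $\delta/2$. This is trivial if $\nabla d(x)=0$. Otherwise, for $v$ uniformly distributed in $K$, the variable $\nabla d(x)\cdot v$ has an even density supported in $[-1,1]$. This density is nonincreasing on $[0,1]$. For $n=1$ that is clear, and for $n\geq2$ it follows from Brunn's theorem \cite{G}, which says that the volume of parallel hyperplane sections of a convex body, raised to the power $\frac{1}{n-1}$, is concave on its support. Hence $[-1,-1+\delta]$ has mass at most $\delta/2$, as claimed.

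On the right hand side of (\ref{swap}), we bound the integrand by $t$ where $J<\delta$. Elsewhere we insert the factor $J/\delta\geq1$ and apply (\ref{cov}). This gives
\begin{align*}
\int_{\R^{n}}(f-t)_{+}\leq\delta t|E|+\frac{2}{\delta}\int_{E}(t-f)_{+}\leq\delta t|E|+\frac{2t}{\delta}\bigl(|E|-|\{f>t\}|\bigr).
\end{align*}
Integrating against $pt^{p-2}\,dt$ and rearranging, we get
\begin{align*}
\Bigl(\frac{1}{p-1}-\delta\Bigr)\|f\|_{p}^{p}\leq\Bigl(\delta+\frac{2}{\delta}\Bigr)\bigl(\|F\|_{p}^{p}-\|f\|_{p}^{p}\bigr).
\end{align*}
For $\delta=\frac{1}{2p}$ the coefficient on the left is at least $\frac{1}{2(p-1)}$, and the one on the right is at most $\frac{9p}{2}$. This proves (\ref{free}). \qed

\subsection*{Remark 1}
To see that the order $\lambda^{2}$ is optimal, let $K$ be the Euclidean ball, $n\geq3$ and $p>\frac{n}{n-2}$. Choose $a$ with $\frac{n}{p}<a<n-2$, and put $\rho(x)=(1+|x|^{2})^{1/2}$ and $f=\rho^{-a}\in L^{p}$. Then
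\begin{align*}
|\nabla f|\leq af/\rho\qquad\text{and}\qquad\Delta f\leq-a(n-2-a)f/\rho^{2}.
\end{align*}
Consider balls of radius $R=s\rho(x)$, and let $c,C>0$ denote constants depending only on $n$ and $a$.

If $s\leq\frac14$, then $\rho$ is comparable to $\rho(x)$ on $x+2RK$. So $\av{f}{x+RK}\leq(1-cs^{2})f(x)$, and shifting the center by at most $\lambda R$ adds at most $C\lambda sf(x)$ to the average. Here $C\lambda s-cs^{2}\leq C^{2}\lambda^{2}/(4c)$.

If $s>\frac14$, the shifted ball lies in $x+(1+\lambda)RK$. Since centered averages of a superharmonic function decrease with the radius, the shifted average is at most $(1+\lambda)^{n}(1-\frac{c}{16})f(x)$, which is below $f(x)$ for small $\lambda$.

Thus $\|M_{\lambda}f\|_{p}\leq(1+O(\lambda^{2}))\|f\|_{p}$ as $\lambda\to0$.

\subsection*{Remark 2}
The growth of order $\frac{1}{p-1}$ as $p\to1^{+}$, noted in \cite{IJN}, is also recovered for every $\lambda$. Averaging (\ref{cov}) with $\varphi=f$ over $w\in\frac12K$ and using (\ref{half}), we get $\int_{E}f\leq\frac12\,3^{n+1}t|E|$, a form of Stein's reverse weak type inequality \cite{S1}. Integration against $pt^{p-2}\,dt$ gives
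\begin{align*}
\|M_{\lambda}f\|_{p}^{p}\geq\frac{2}{3^{n+1}}\,\frac{p}{p-1}\,\|f\|_{p}^{p}.
\end{align*}

\begin{thebibliography}{99}

\bibitem{CMWW} T.~Chu, G.~L.~Miller, N.~J.~Walkington, A.~L.~Wang, \emph{Weighted Cheeger and Buser inequalities, with applications to clustering and cutting probability densities}, arXiv:2004.09589.

\bibitem{G} R.~J.~Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{IJN} P.~Ivanisvili, B.~Jaye, F.~Nazarov, \emph{Lower bounds for uncentered maximal functions in any dimension}, Int. Math. Res. Not. IMRN (2017), no.~8, 2464--2479; arXiv:1602.05895.

\bibitem{IZ} P.~Ivanisvili, S.~Zbarsky, \emph{Centered Hardy--Littlewood maximal operator on the real line: lower bounds}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 339--344.

\bibitem{Ko} S.~Korry, \emph{Fixed points of the Hardy--Littlewood maximal operator}, Collect. Math. \textbf{52} (2001), 289--294.

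\bibitem{L1} A.~K.~Lerner, \emph{Some remarks on the Fefferman--Stein inequality}, J. Anal. Math. \textbf{112} (2010), 329--349.

\bibitem{L2} A.~K.~Lerner, \emph{On an improved restricted reverse weak-type bound for the maximal operator}, arXiv:2601.19272.

\bibitem{P} W.~Pan, \emph{Fixed points of the uncentered Hardy--Littlewood maximal operator}, arXiv:2211.15147.

\bibitem{PD} W.~Pan, X.~Dong, \emph{Lower bounds for uncentered maximal functions on metric measure space}, arXiv:2210.00526.

\bibitem{PL} F.~J.~P\'erez L\'azaro, \emph{Lower bounds for the centered Hardy--Littlewood maximal operator on the real line}, arXiv:1908.08425.

\bibitem{R} A.~Rand, \emph{Average interpolation under the maximum angle condition}, arXiv:1112.4100.

\bibitem{S1} E.~M.~Stein, \emph{Note on the class $L\log L$}, Studia Math. \textbf{32} (1969), 305--310.

\bibitem{S2} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

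\bibitem{Z} S.~Zbarsky, \emph{Lower bounds and fixed points for the centered Hardy--Littlewood maximal operator}, J. Geom. Anal. \textbf{31} (2021), 817--824.

\end{thebibliography}

\end{document}
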